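\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\pp{{\mathfrak p}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[An effective Eisenbud--Evans theorem]{An effective
Eisenbud--Evans theorem in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Eisenbud and Evans proved that every nonempty algebraic set in $\PP^n$
is the intersection of $n$ hypersurfaces.  We bound their degrees.  If
a complex algebraic set is defined by forms of degree at most $d$,
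then $n$ hypersurfaces of degree at most $C_nd^2$ suffice, where $C_n$
depends only on $n$.  No assumption is made on the dimension or the
singularities of the set.  The exponent $2$ is the smallest one valid
for all $n$, and a bound linear in $d$ is impossible for each $n\ge2$.
\end{abstract}

\keywords{set-theoretic equations, degree bounds, base points,
subresultants}

\subjclass[2020]{Primary 14M10; Secondary 14Q20, 13P15, 32W05}

\maketitle

\section{Introduction}

Let $V\subset\PP^n$, $n\ge2$, be a nonempty complex algebraic set
defined by forms of degree at most $d$.  A classical problem of
elimination theory is to replace these forms by as few equations as
possible without changing their zero set.

It has been known since Kronecker \cite{Kr} that $n+1$ equations are
enough.  This costs nothing in degree, since one can take $n+1$ general
forms of degree $d$ in the given ideal.  With only $n$ general forms,
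the zero set consists of the base locus $V$ together with finitely
many extraneous points, whose number can be of order $d^n$.

The extraneous points can be avoided by choosing special forms.
Kneser \cite{Kn} proved that three surfaces suffice for a curve in
$\PP^3$.  Storch \cite{S} and Eisenbud and Evans \cite{EE} proved that
$n$ equations suffice in affine $n$-space, and \cite{EE} also proves
this in $\PP^n$.  The example of a point shows that the number $n$
cannot be lowered in general.  See \cite{L} for later work on the
number of equations.

This leaves the problem of how large the degrees of the $n$ equations
have to be.  The proof in \cite{EE} projects from a point of $V$,
computes a greatest common divisor over each component of the base,
clears denominators, and starts again over the locus where the
denominators vanish.  No degree bound is stated there, and each step
works on a reducible and singular set produced by the previous one.
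The sharp degree bounds in the literature concern $n+1$ equations (see
\cite{He} and \cite[Theorem~2.4]{BGMW}), or only the rational points
over a finite field \cite{Ba}.  We know of no earlier bound for $n$
equations in $\PP^n$ that is polynomial in $d$ with an exponent
independent of $n$.

We prove such a bound and find the best exponent.  Let $N(n,d)$ be the
least integer such that every $V$ as above is the zero set of $n$ forms
of degree at most $N(n,d)$.  Theorems~\ref{main} and~\ref{lower} show
that
\begin{equation}
\label{bounds}
\frac{1}{3n}\,d^{\,n/(n-1)}\ \le\ N(n,d)\ \le\ n^{cn}d^2,
\end{equation}
where $c$ is an absolute constant.  The two exponents of $d$ agree for
$n=2$, so that $2$ is the least exponent which works in all
dimensions.  For a fixed $n\ge3$, we do not determine the exponent
beyond \eqref{bounds}.

Like \cite{EE}, we project from a point $p\in V$.  Our induction,
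however, runs over hyperplanes through $p$, so the ambient space is
always a projective space.  We begin with $n$ general equations.  The
first $n-1$ of them define a residual curve, which we describe by the
minors of a subresultant matrix.  These minors have degree of order
$d^2$, and they are the source of the exponent $2$.  They give a
substitution which fixes $V$, removes the extraneous points, and sends
the ends of the residual curve to $p$.  Once this is done, the affine
equations can be joined to any suitable system on the hyperplane at
infinity.

The effective Nullstellensatz \cite{Ko} is too costly for this last
step, since its bound is $d^n$.  We instead keep track of explicit
inequalities and turn them into polynomials with H\"ormander's $L^2$
estimate, in the manner of Berenstein and Taylor \cite{BT}.

Section~\ref{setup} fixes notation and treats the plane.  We construct
the affine equations in Section~\ref{affine}, and we extend them to
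$\PP^n$ in Section~\ref{projective}, where the upper bound is proved.
The lower bound is the subject of Section~\ref{points}.  Some open
questions appear in Section~\ref{questions}, and Appendix~\ref{apA}
contains the interpolation theorem needed in Sections~\ref{affine}
and~\ref{projective}.

\section{The setting of the induction}
\label{setup}

Let $S=\CC[y_0,\dots,y_{n-1},x]$, let $p=(0:\dots:0:1)$, and let
$\pp=(y_0,\dots,y_{n-1})$ be the ideal of $p$.  We fix $d\ge2$ and put
\[
e=d^2,\qquad \delta=d+2.
\]
Throughout, $O(b)$ denotes a quantity which is at most $n^cb$ for some
absolute constant $c$.

Let $I\subset S$ be a nonzero ideal generated by forms of degree at
most $d$, and suppose that $p\in V=V(I)$.  A \emph{square system} for
$I$ is a list of $n$ forms in $I\cap\pp^e$ whose zero set is $V$.  We
may always take these forms to be nonzero, by repeating one of them.
Let $N_n$ be the least number such that every such $I$ has a square
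system of degree at most $N_n$.  Note that $N_n\ge e$.

At the cost of adding $d$ to the degrees, we may assume that
\begin{equation}
\label{nofactor}
\text{$I$ is generated by forms of degree $d$ with no common factor.}
\end{equation}
To see this, suppose that $I=hI_1$, where $h$ is the greatest common
divisor of the generators and $\deg h>0$.  Then $\pp I_1$ is generated
in degree at most $d$ and has no common factor.  Multiplying a square
system for $\pp I_1$ by $h$ gives a square system for $I$.  Finally, an
ideal with no common factor can be replaced by the ideal generated by
its part of degree $d$.

From now on we assume \eqref{nofactor}.  Let $W=I_\delta=S_2I_d$, let
$q=(q_1,\dots,q_s)$ be a basis of $W$, and let $k$ be the largest
degree in $x$ of an element of $W$.  Thus $2\le k\le\delta$.

\begin{lemma}
\label{res}
There is a nonzero form $r_0\in\CC[y_0,\dots,y_{n-1}]$ of degree $O(e)$
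such that, for $0\le j\le 2k-1$, the form $r_0x^j$ is a combination of
$q_1,\dots,q_s$ whose coefficients are forms of degree at most $k-1$ in
$x$.  In particular, $r_0\in I$ and $\deg r_0>0$.
\end{lemma}

\begin{proof}
Two general elements of $W$ are coprime and have degree $k$ in $x$.
Let $r_0$ be their resultant with respect to $x$, and apply Cramer's
rule to their Sylvester matrix.
\end{proof}

The induction starts with the classical construction in the plane.

\begin{proposition}
\label{plane}
We have $N_2=O(e)$.
\end{proposition}

\begin{proof}
By \eqref{nofactor}, the set $V$ is finite.  Let $\ell_1,\dots,\ell_t$
be the distinct linear factors of the binary form $r_0$.  They define
lines $L_1,\dots,L_t$ through $p$ which cover $V$.  Pick a linear form
$\ell\in\pp$ proportional to none of them.

Let $\gamma_j$ be the greatest common divisor of the restrictions to
$L_j$ of the generators of $I$.  Its zero set is $V\cap L_j$.  Two
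binary forms of degree at most $d$ with no common zero generate all
forms of degree at least $2d$.  Hence there is $F_j\in I_{3d}$ which
restricts to $\gamma_j\ell^{3d-\deg\gamma_j}$ on $L_j$.  Since $p\in V$,
the forms
\[
\ell_1^e\,r_0\qquad\text{and}\qquad
\ell^e\sum_{j}F_j\prod_{i\ne j}\ell_i
\]
are a square system.
\end{proof}

For $n\ge3$ we will work in the chart $y_0=1$, with coordinates
$\zeta=(y,x)$ and $y=(y_1,\dots,y_{n-1})$.  We use the same letter for a
form and its dehomogenization, and the degree of a form always means
its homogeneous degree.  For a vector $v$, let $|v|$ be its Euclidean
norm and put $\br v=(1+|v|^2)^{1/2}$.  Given nonnegative functions $A$
and $B$, we write
\[
\begin{array}{ll}
A\lesssim B&\text{if $A\le KB$ for some constant $K$,}\\[2pt]
A\preceq_b B&\text{if $A\lesssim\br\zeta^{O(b)}B$.}
\end{array}
\]
The constant $K$ may depend on all the data, but not on the point.  It
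has no effect on degrees.  We abbreviate $\preceq_e$ to $\preceq$.

If $f=(f_1,\dots,f_n)$, then $f'$ denotes $(f_1,\dots,f_{n-1})$.  We
also fix a smooth function $\chi:\mathbb R\to[0,1]$ which equals $1$ on
$(-\infty,1]$ and $0$ on $[4,\infty)$.

\section{The affine equations}
\label{affine}

In this section $n\ge3$.  After a linear change of
$y_0,\dots,y_{n-1}$, we will construct polynomials $h_1,\dots,h_n$ and
a finite tuple of polynomials $P$, all of degree $O(e)$, which satisfy
the following \emph{affine conditions} on $\CC^n$:
\begin{enumerate}
\item[AC1:] Every common zero of $P$ and $h_n$ lies in $V$.
\item[AC2:] $|P|+|h|\preceq|q|$.
\item[AC3:] $|P|\preceq|h'|+|P|^2$.
\item[AC4:] For some constant $T_2$, we have $|q|\preceq|P|$ on the set
\[
\Delta=\{\zeta:\br y^2\ge T_2\br\zeta\}.
\]
\end{enumerate}
One should think of $P=0$ as the union of $V$ and a residual curve.  By
AC1 and AC2, the equation $h_n$ cuts out $V$ on this union.  By AC3,
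the $n-1$ equations $h'$ define the union in a neighborhood of
controlled size, although they may have other zeros farther away.
Condition AC4 implies that the residual curve can reach infinity only
at $p$.

\subsection{The subresultant matrix}
Take $f=(f_1,\dots,f_n)\in W^n$ and write $f_i=\sum_{l=0}^kf_{il}x^l$.
Let $M$ be the square matrix of size $2k-2$ whose rows contain the
coefficients of $x,x^2,\dots,x^{2k-2}$ in the forms
\[
x^jf_1,\quad x^jf_2,\qquad 0\le j\le k-2.
\]
Put $a=\det M$.  Up to sign, this is the leading coefficient of the
first subresultant of $f_1$ and $f_2$.  By Cramer's rule, there are
forms $a_l$ in $y_0,\dots,y_{n-1}$, of degree $\deg a+l$, such that
\[
\lambda_l:=ax^l-a_l\in(f_1,f_2),\qquad 1\le l\le k.
\]
Set $a_0=a$ and define
\[
\rho_i=\sum_{l=0}^kf_{il}a_l\quad(1\le i\le n),\qquad
\tau_l=a_1a_l-aa_{l+1}\quad(1\le l<k).
\]
All of these forms have degree $O(e)$.  Direct expansion gives the
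syzygies
\begin{equation}
\label{syz}
af_i=\sum_{l=1}^kf_{il}\lambda_l+\rho_i,\qquad
a\lambda_{l+1}=x\,a\lambda_l+a_l\lambda_1+\tau_l.
\end{equation}
Finally, put
\[
\sigma=(\rho_1,\dots,\rho_{n-1},\tau_1,\dots,\tau_{k-1}),\qquad
r=a^2r_0.
\]
Neither $\sigma$ nor $r$ involves $x$.  Since $n\ge3$, it follows from
\eqref{syz} that $\lambda_1$ and the entries of $\sigma$ lie in the
ideal $(f')$.

Let $U=\PP^n\setminus V$, let $\pi:U\to\PP^{n-1}$ be the projection
from $p$, and let $R$ be the zero scheme of $f$ in $U$.  The points of
$R$ are the extraneous points.

\begin{lemma}
\label{general}
For general $f\in W^n$, the form $r$ is nonzero, the scheme $R$ is
finite and reduced, $r$ has no zero on $R$, and $f'$ and $r$ have only
finitely many common zeros in $U$.
\end{lemma}

\begin{proof}
Since $W$ has no base points on $U$, the claim that $R$ is finite and
reduced is Bertini's theorem.  For $j=n-1$ and $j=n$, the set
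\[
Z_j=\{(f_1,\dots,f_j,\zeta)\in W^j\times U:
f_1(\zeta)=\dots=f_j(\zeta)=0\}
\]
is a vector bundle over $U$.  It is therefore irreducible, of dimension
$\dim W^j+n-j$.  The remaining claims follow by counting dimensions,
once we know that $r$ does not vanish identically on $Z_j$.

Choose $\zeta$ with $r_0(\zeta)\ne0$, and specialize
$y_0,\dots,y_{n-1}$ to the coordinates of $\zeta$.  By Lemma~\ref{res},
the elements of $W$ become polynomials in $x$ with no common root, and
one of them has degree $k$.  As $W=S_1I_{d+1}$, two general elements
$F_1,F_2$ of $I_{d+1}$ become coprime polynomials of degree $k-1$.  Take
$f_i=\ell F_i$ for $i=1,2$, where $\ell$ is a linear form vanishing at
$\zeta$ but not at $p$.

A relation among the rows of the specialized matrix $M$ says that
$Af_1+Bf_2$ is constant, where $A$ and $B$ have degree at most $k-2$.
The constant is zero because $f_1$ and $f_2$ have a common root.  Then
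$AF_1+BF_2=0$, which forces $A=B=0$.  Hence $a(\zeta)\ne0$.
\end{proof}

\subsection{The hyperplane at infinity}
Let $X$ be the closure of the graph of $(\pi,q)$ in
$\PP^n\times\PP^{n-1}\times\PP^{s-1}$.  It contains $U$ as an open set,
and $\dim(X\setminus U)\le n-1$.  The $f_i$ are linear forms on
$\PP^{s-1}$.  Thus for general $f$, the forms $f'$ have finitely many
common zeros on $X\setminus U$.  We fix such an $f$ which also
satisfies Lemma~\ref{general}.

Regard $r$ and $y_0$ as forms on the factor $\PP^{n-1}$.  Then $f'$ and
$r$ have finitely many common zeros on $X$.  After a general linear
change of $y_0,\dots,y_{n-1}$, we may therefore assume that
\begin{equation}
\label{nozero}
\text{$f'$, $r$ and $y_0$ have no common zero on $X$,}
\end{equation}
that $y_0$ does not divide $r$, and that $R$ lies in the chart $y_0=1$.

\begin{lemma}
\label{alt}
There are constants $\varepsilon>0$ and $T\ge2$ such that every
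$y\in\CC^{n-1}$ with $\br y\ge T$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $|r(y)|\ge\varepsilon\br y^{\deg r}$, and
$|\lambda_1(y,x)|\ge1$ whenever $|x|\ge T\br y$.
\item[(b)] $|f'(y,x)|\ge\varepsilon|q(y,x)|$ for all $x$, and
$|r(y)|\lesssim\br y^{O(e)}|\sigma(y)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $|f'|/|q|$, $|r|/\br y^{\deg r}$ and $1/\br y$ extend
continuously to the compact space $X$.  By \eqref{nozero}, their
maximum is bounded below by some $\varepsilon>0$.  Take
$T>1/\varepsilon$.  If $\br y\ge T$, then the first inequality of (a) or
the first inequality of (b) holds.

In the first case, $r=a^2r_0$ and $|r_0|\lesssim\br y^{\deg r_0}$ give
$\br y^{\deg a}\lesssim|a|$.  We also have
$|a_1|\lesssim\br y^{\deg a+1}$.  The rest of (a) follows once $T$ is
large enough.

In the second case, we may assume that $a(y)\ne0$.  Put
$\xi=a_1(y)/a(y)$, so that $\lambda_1(y,\xi)=0$.  By \eqref{syz},
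\[
a^2f_i(y,\xi)=a\rho_i+\sum_{l=2}^k\sum_{j=1}^{l-1}
f_{il}\,\xi^{l-1-j}\tau_j.
\]
This gives the first of the two inequalities
\[
|a|^2|f'(y,\xi)|\lesssim\br y^{O(e)}\br\xi^k|\sigma|,\qquad
|r_0|\br\xi^{k}\lesssim\br y^{O(e)}|q(y,\xi)|.
\]
The second comes from Lemma~\ref{res} with $j=0$ and $j=2k-1$.  When we
combine them using $\varepsilon|q(y,\xi)|\le|f'(y,\xi)|$, the factor
$\br\xi^k$ cancels and we obtain the rest of (b).
\end{proof}

\subsection{Removing the extraneous points}
Although $R$ can have about $d^n$ points, it is cheap to interpolate on
its projection.

\begin{lemma}
\label{interp}
The map $\pi$ is injective on $R$, and every function on $\pi(R)$ is the
restriction of a polynomial in $y$ of degree $O(e)$.
\end{lemma}

\begin{proof}
If $(\eta,\xi)\in R$, then $a(\eta)\ne0$ and $\xi=a_1(\eta)/a(\eta)$.
This proves injectivity.  By \eqref{syz}, the polynomials
$\lambda_1,\sigma,\rho_n$ generate the same ideal as $f$ in the local
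ring at $(\eta,\xi)$, namely the maximal ideal.  Hence some $n-1$
entries of $(\sigma,\rho_n)$ have independent differentials at $\eta$.
They vanish on all of $\pi(R)$.

Write the column of these entries as $B(y)(y-\eta)$, where $B$ is a
square matrix with entries of degree $O(e)$.  Then $\det B$ has degree
$O(e)$ and is nonzero at $\eta$.  At any other point $y\in\pi(R)$ it
vanishes, since $y-\eta$ is in the kernel of $B(y)$.  Linear
combinations of these determinants give all functions on $\pi(R)$.
\end{proof}

Choose $\gamma\in\CC[y]$ of degree $O(e)$ which equals $1/r$ on
$\pi(R)$, and put $\alpha=1-r\gamma$.  Let $j$ be the least integer with
$j\deg r\ge\deg\alpha+3$.  Put $\beta=\kappa r^j$, where the constant
$\kappa\ne0$ is chosen so that $\beta(\eta)\ne\xi$ for every
$(\eta,\xi)\in R$.  Now define
\[
z=\alpha(y)x+\beta(y),\qquad g=f(y,z),\qquad
w=\big(\lambda_1(y,z),\sigma(y)\big).
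\]
As polynomials in $\zeta$, both $z$ and the entries of $w$ have degree
$O(e)$.  Since $r$ divides $z-x$, Lemma~\ref{res} gives
\begin{equation}
\label{zx}
|z-x|\preceq|r|\preceq|q|.
\end{equation}

\begin{lemma}
\label{zeros}
Every zero of $g$ in $\CC^n$ lies in $V$.
\end{lemma}

\begin{proof}
If $g(y,x)=0$, then $(y,z)\in V\cup R$.  If $(y,z)\in R$, then
$\alpha(y)=0$ and $z=\beta(y)$, contrary to the choice of $\kappa$.  So
$(y,z)\in V$.  Then $r(y)=0$, and hence $x=z$.
\end{proof}

\begin{example}
The effect of the substitution is already visible in the affine plane.
The equations $y(y-1)=x=0$ define the origin and the point $(1,0)$.
Replacing $x$ with $(1-y)x+y$ changes nothing on the line $y=0$, and it
makes the second equation a nonzero constant on the line $y=1$.  Only
the origin remains.
\end{example}

\subsection{Lowering the degree}
The degree of $g$ can be of order $d^3$.  However, $g$ grows only like
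$\br\zeta^\delta$ in the region where $z$ grows linearly, and we now
show that this region is the only one which matters.

\begin{proposition}
\label{model}
There are $h_1,\dots,h_n$ and $P$, of degree $O(e)$, which satisfy
AC1--AC4.
\end{proposition}

\begin{proof}
Choose $T_1\ge T$ so large that $|z|<T_1\br\zeta$ whenever
$\br y\le T$, and let
\[
\Omega=\{\zeta:|z|\ge T_1\br\zeta\}.
\]
On $\Omega$ we have $\br y\ge T$, $|z|\ge T\br y$ and $|z-x|\ge1$.  The
last inequality and \eqref{zx} give $1\preceq|r|$.  Either case of
Lemma~\ref{alt} then gives a lower bound for $|w|$, so that
\begin{equation}
\label{onomega}
1\preceq|w|\quad\text{and}\quad1\preceq|q|\qquad\text{on }\Omega.
\end{equation}
Outside $\Omega$, any polynomial of degree $O(e)$ in $y,x,z$ is
$\preceq1$ in absolute value.  Recall that $\lambda_1$ and the entries
of $\sigma$ are forms of degree $O(e)$ in $(f')$, and note that $z-x$
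divides $f(y,z)-f(y,x)$.  Therefore
\begin{equation}
\label{offomega}
|w|\preceq|g'|\quad\text{and}\quad|g-f|\preceq|r|
\qquad\text{outside }\Omega.
\end{equation}

Put $\chi_1=\chi\big(|z|^2/(T_1\br\zeta)^2\big)$.  On the support of
$\chi_1$ we have $|g|\lesssim\br\zeta^\delta$.  The form $\dbar\chi_1$
is supported in $\Omega$, and $|\dbar\chi_1|\preceq1$.  By
\eqref{onomega}, it follows that
\[
|\chi_1g_i|\preceq1,\qquad|\dbar(\chi_1g_i)|\preceq|w|^{n+2}.
\]
Theorem~\ref{apAthm} now gives polynomials $h_i$ of degree $O(e)$ with
\begin{equation}
\label{hg}
|h-\chi_1g|\preceq|w|^2.
\end{equation}
Let $P=(w,h')$.  We check the four conditions, using that $\chi_1=1$
outside $\Omega$.

A common zero of $P$ and $h_n$ lies outside $\Omega$ by
\eqref{onomega}, so it is a zero of $g$ by \eqref{hg}.  Thus AC1 follows
from Lemma~\ref{zeros}.

On $\Omega$, the inequalities in AC2, AC3 and AC4 follow from
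\eqref{onomega}, since their left-hand sides are $\preceq1$.  So we
work outside $\Omega$.  Here \eqref{zx} and \eqref{offomega} give
$|w|\preceq|g|\preceq|q|$, and AC2 follows from \eqref{hg}.  We also
have
\[
|w|\preceq|g'|\preceq|h'|+|w|^2,
\]
which proves AC3.

It remains to choose $T_2\ge T$.  On $\Delta$ we have $\br y\ge T_2$
and $|x|\le\br y^2$.  In case (a) of Lemma~\ref{alt},
\[
\br y^{\deg\alpha+3}\lesssim|\beta|,\qquad
|\alpha x|\lesssim\br y^{\deg\alpha+2},
\]
with constants independent of $T_2$.  For large $T_2$, this gives
$|z|\ge T_1\br y^2\ge T_1\br\zeta$, so that $\zeta\in\Omega$.  Hence
every point of $\Delta\setminus\Omega$ is in case (b).  There we have
$|r|\preceq|w|$, and
\[
|q|\lesssim|f'|\preceq|g'|+|r|\preceq|h'|+|w|^2+|w|\preceq|P|.
\]
This proves AC4.
\end{proof}

\section{The projective equations}
\label{projective}

We keep the notation of Section~\ref{affine}, and we assume that
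$N_{n-1}$ is finite.  Let $H$ be the hyperplane $y_0=0$.  It contains
$p$, and the restriction of $I$ to $H$ is nonzero by \eqref{nofactor}.
Choose a square system $u_1,\dots,u_{n-1}$ for this restriction, with
\[
\delta\le e\le\deg u_i\le N_{n-1}.
\]

\subsection{The first $n-1$ equations}
We want equations which agree with $h'$ near $P=0$ and with powers of
the $u_i$ on $H$.  These requirements are compatible because the $u_i$
vanish to high order at $p$, where the residual curve meets $H$.

\begin{proposition}
\label{first}
There are an integer $t=O(1)$ and forms $G_1,\dots,G_{n-1}\in\pp^e$ of
degrees $m_i=2t\deg u_i$ such that $G_i$ restricts to $u_i^{2t}$ on
$H$.  Moreover, with $m=\max m_i$, we have on $\CC^n$
\begin{equation}
\label{Gi}
|G_i|\lesssim|q|\br\zeta^{m_i-\delta},\qquad
|G_i-h_i|\preceq_m|P|^2.
\end{equation}
\end{proposition}

\begin{proof}
Regard $u_i$ as a form in $\pp^e$ which does not involve $y_0$, and let
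$\tilde u_i\in I$ be a form which restricts to $u_i$ on $H$.  Since its
degree is at least $\delta$, we have $\tilde u_i\in(q)$.  For
$t\ge n+2$, put $\Phi_i=(u_i\tilde u_i)^t$.  Then
\begin{equation}
\label{Phi}
|\Phi_i|\lesssim
\left(\frac{|q|}{\br\zeta^\delta}\right)^{t}
\left(\frac{\br y}{\br\zeta}\right)^{te}\br\zeta^{m_i},
\end{equation}
and both fractions are bounded.

Let $\chi_2=\chi\big(\br y^2/(T_2\br\zeta)\big)$.  On its support we
have $\br y\lesssim\br\zeta^{1/2}$.  The form $\dbar\chi_2$ is bounded,
and both $\dbar\chi_2$ and $1-\chi_2$ are supported in $\Delta$.  Put
$s_i=m_i-te/2$, which is nonnegative.  Then \eqref{Phi} and AC4 give
\[
|\chi_2\Phi_i|\lesssim|q|\br\zeta^{s_i-\delta},\qquad
|\dbar(\chi_2\Phi_i)|\lesssim\br\zeta^{s_i+O(e)}|P|^{n+2}.
\]
By Theorem~\ref{apAthm}, there is a polynomial $Q_i$ with
\begin{equation}
\label{Qi}
|Q_i-\chi_2\Phi_i|\lesssim\br\zeta^{s_i+O(e)}|P|^2.
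\end{equation}
Using AC2, we obtain
\[
|h_i-Q_i|\lesssim|q|\br\zeta^{m_i-te/2+O(e)}.
\]
The term $O(e)$ does not depend on $t$.  Hence we can fix $t=O(1)$ so
large that
\begin{equation}
\label{small}
|h_i-Q_i|\lesssim|q|\br\zeta^{m_i-\delta-e}.
\end{equation}
In particular, $h_i-Q_i$ has degree at most $m_i-e$.

Let $G_i$ be the homogenization in degree $m_i$ of $\Phi_i+h_i-Q_i$.
Then $G_i\equiv\Phi_i$ modulo $y_0^e$.  Thus $G_i$ lies in $\pp^e$ and
restricts to $u_i^{2t}$ on $H$.  The first inequality of \eqref{Gi}
follows from \eqref{Phi} and \eqref{small}.  For the second, write
\[
G_i-h_i=(1-\chi_2)\Phi_i+(\chi_2\Phi_i-Q_i).
\]
The first term is bounded as required by \eqref{Phi} and AC4, and the
second by \eqref{Qi}.
\end{proof}

\subsection{The last equation}
The zero set of $G'=(G_1,\dots,G_{n-1})$ may have many new components.
In $\CC^n$, however, they stay away from $P=0$.  This allows us to make
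the last equation equal to $1$ on all of them.

\begin{proposition}
\label{last}
There is a form $G_n$ of degree $m_n=O(m)$, divisible by $y_0^e$, such
that $|G_n|\lesssim|q|\br\zeta^{m_n-\delta}$ and every common zero of
$G_1,\dots,G_n$ in $\CC^n$ lies in $V$.
\end{proposition}

\begin{proof}
By AC3 and \eqref{Gi}, there are $K>0$ and $L=O(m)$ with
\[
|P|\le K\br\zeta^L\big(|G'|+|P|^2\big).
\]
Put $\theta=4K\br\zeta^L|P|$.  Then
\begin{equation}
\label{tube}
|P|\le2K\br\zeta^L|G'|\qquad\text{wherever }\theta\le2.
\end{equation}
Let $\chi_3=\chi(\theta^2)$ and $\Theta=\chi_3h_n+1-\chi_3$.  Both
$|\Theta|$ and $|\dbar\Theta|$ are $\preceq_m1$.  On the support of
$\dbar\Theta$ we have $1\le\theta\le2$, and hence $1\preceq_m|G'|$ by
\eqref{tube}.  So Theorem~\ref{apAthm} applies with the tuple $G'$ and
gives a polynomial $G_n$ with
\[
|G_n-\Theta|\preceq_m|G'|^2.
\]

Consider a zero of $G'$ in $\CC^n$.  At this point $G_n=\Theta$.  If
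$\theta>2$, then $G_n=1$.  If $\theta\le2$, then $P=0$ by \eqref{tube},
so that $G_n=h_n$.  By AC1, every common zero of $G'$ and $G_n$ lies in
$V$.

Finally, $1-\chi_3\le\theta$, so that AC2 and \eqref{Gi} give
$|G_n|\preceq_m|q|$.  Choose $m_n=O(m)$, with $m_n\ge e$, such that
$|G_n|\lesssim|q|\br\zeta^{m_n-\delta-e}$, and homogenize $G_n$ in
degree $m_n$.
\end{proof}

\subsection{The degree bound}
We can now prove the main result.

\begin{theorem}
\label{main}
There is an absolute constant $c$ with the following property.  Let
$n\ge2$ and $d\ge1$, and let $I$ be an ideal generated by complex forms
of degree at most $d$ in $n+1$ variables, with $V(I)\subset\PP^n$
nonempty.  Then $I$ contains $n$ forms of degree at most $n^{cn}d^2$
whose zero set is $V(I)$.
\end{theorem}

\begin{proof}
The cases $I=0$ and $d=1$ are trivial, and we may choose coordinates so
that $p\in V(I)$.  By Proposition~\ref{plane}, it suffices to show that
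$N_n=O(N_{n-1})$ for $n\ge3$.  Indeed, this gives
$N_n\le(n!)^ce\le n^{cn}d^2$ for a suitable $c$.

We may assume \eqref{nofactor}.  Let $G_1,\dots,G_n$ be the forms of
Propositions~\ref{first} and~\ref{last}.  They lie in $\pp^e$ and have
degree $O(N_{n-1})$.  Their common zeros outside $H$ lie in $V$ by
Proposition~\ref{last}.  Their common zeros on $H$ are those of
$u_1,\dots,u_{n-1}$, so these also lie in $V$.

By homogeneity and continuity, the inequalities
$|G_i|\lesssim|q|\br\zeta^{m_i-\delta}$ imply that $|G_i|\lesssim|q|$
near the origin of $\CC^{n+1}$.  The Brian\c con--Skoda theorem
\cite{BS} says that the $(n+1)$st power of a holomorphic germ with this
property belongs to the ideal of germs generated by $q$.  Taking
homogeneous parts, we get $G_i^{n+1}\in I$.  Hence
$G_1^{n+1},\dots,G_n^{n+1}$ is a square system of degree $O(N_{n-1})$.
\end{proof}

\begin{corollary}
\label{degree}
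Let $V\subset\PP^n$ be a nonempty algebraic set, and let $D$ be the sum
of the degrees of its irreducible components.  Then $V$ is the zero set
of $n$ forms of degree at most $n^{cn}D^2$.
\end{corollary}

\begin{proof}
The set $V$ is defined by forms of degree at most $D$ (see
\cite[Theorem~2.4]{BGMW}), so Theorem~\ref{main} applies with $d=D$.
\end{proof}

\begin{remark}
For fixed $n$ and $d$, Theorem~\ref{main} is a first-order statement
about the ground field.  By the Lefschetz principle, it holds over
every algebraically closed field of characteristic zero.
\end{remark}

\section{The case of generic points}
\label{points}

We now show that some increase in degree is unavoidable.  The argument
is a variant, using Milnor symbols, of Mumford's use of differential
forms to obstruct rational equivalences of zero-cycles \cite{M}.

Recall that the Milnor group $K_j(F)$ of a field $F$ is generated by
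symbols $\{\phi_1,\dots,\phi_j\}$, $\phi_i\in F^*$, which are
multiplicative in each entry and vanish when two entries add up to $1$.
If $Y$ is a smooth connected projective complex curve, then each point
$b\in Y$ gives a homomorphism
$\partial_b:K_{n+1}(\CC(Y))\to K_n(\CC)$.  When $\phi_1,\dots,\phi_n$
are units at $b$, it satisfies
\begin{equation}
\label{tame}
\partial_b\{\phi_0,\dots,\phi_n\}
=\mathrm{ord}_b(\phi_0)\,\{\phi_1(b),\dots,\phi_n(b)\}.
\end{equation}
The reciprocity law of Weil and Suslin states that
$\sum_{b\in Y}\partial_b=0$ (see \cite[Section~7.4]{GS}).

\begin{theorem}
\label{lower}
Let $n\ge2$, and let $V\subset\CC^n$ consist of $D$ points whose $nD$
coordinates are algebraically independent over $\QQ$.  If $V$ is the
zero set in $\CC^n$ of $n$ polynomials of degree at most $m$, then
\[
D\le(n+1)m^{n-1}.
\]
Consequently, $N(n,d)\ge d^{\,n/(n-1)}/(3n)$.
\end{theorem}

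\begin{proof}
Write the points as $p_i=(t_{i1},\dots,t_{in})$, the coordinates as
$x_1,\dots,x_n$, and the polynomials as $g_1,\dots,g_n$.  The
lexicographic monomial valuation of $\QQ(t_{ij})$, with values in
$\ZZ^{nD}$, extends to a valuation $v$ of $\CC$.  Let $\Gamma$ be its
value group tensored with $\QQ$.  The vectors $e_{ij}=v(t_{ij})$ are
linearly independent in $\Gamma$.  For $\phi\ne0,1$, two of the values
$0$, $v(\phi)$, $v(1-\phi)$ coincide.  Hence there is a homomorphism
\[
\nu:K_n(\CC)\to\textstyle\bigwedge^n\Gamma,\qquad
\{\phi_1,\dots,\phi_n\}\mapsto v(\phi_1)\wedge\dots\wedge v(\phi_n).
\]

Consider the irreducible components of $V(g_1,\dots,g_{n-1})$ which
meet $V$.  Each has positive dimension and meets $g_n=0$ in a nonempty
finite set, so each is a curve.  None lies in a coordinate hyperplane,
and their total degree is at most $m^{n-1}$ by B\'ezout's inequality
\cite{He}.  Let $Y$ be the disjoint union of their smooth projective
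models.  Let $B\subset Y$ be the set of points lying over the
hyperplane at infinity or over a coordinate hyperplane.  Then
$|B|\le(n+1)m^{n-1}$.

Put $\omega_b=\nu\,\partial_b\{g_n,x_1,\dots,x_n\}$.  Outside $B$, the
function $g_n$ has no poles, and it vanishes exactly over $V$.  So
\eqref{tame} and reciprocity give positive integers $\mu_i$ with
\begin{equation}
\label{recip}
\sum_{i=1}^D\mu_i\,e_{i1}\wedge\dots\wedge e_{in}
=-\sum_{b\in B}\omega_b.
\end{equation}

Symbols are skew-symmetric and $\bigwedge^n\Gamma$ is torsion-free.
Thus $\omega_b$ does not change when one entry of the symbol is
multiplied by a power of another.  By the Euclidean algorithm, we can
make $n$ of the entries units at $b$, and then \eqref{tame} shows that
$\omega_b$ is decomposable.  The right-hand side of \eqref{recip}
therefore lies in $\bigwedge^n\Gamma'$ for a subspace $\Gamma'$ of
dimension at most $n|B|$.  Contracting the left-hand side with $n-1$
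suitable linear forms shows that every $e_{ij}$ lies in $\Gamma'$.
Hence $D\le|B|$, which proves the first assertion.

Now take $D=\binom{n+d-1}{n}\ge d^n/n!$.  Every function on $V$ is then
the restriction of a unique polynomial of degree less than $d$.
Subtract from each monomial of degree $d$ its interpolant.  The
resulting polynomials vanish on $V$, have no common zero at infinity,
and generate an ideal of colength at most $D$.  So $V\subset\PP^n$ is
defined by forms of degree $d$.  The second assertion follows from the
first, since $(n+1)!\le(3n)^{n-1}$.
\end{proof}

\begin{example}
A set of $21$ generic points in $\PP^2$ is the intersection of three
sextics.  By Theorem~\ref{lower}, it is not the intersection of two
sextics, whatever multiplicities are allowed.  B\'ezout's theorem alone
does not rule this out.
\end{example}

\section{Open Questions}
\label{questions}

\begin{question}
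What is the growth of $N(n,d)$ in $d$ when $n\ge3$ is fixed?  Our
induction passes through a plane section of $V$, which can consist of
about $d^2$ points.  An exponent smaller than $2$ would seem to require
a construction which avoids such a section.
\end{question}

\begin{question}
Each step of the induction multiplies the degree by a power of $n$.
Is $N(n,d)$ bounded by a polynomial in both $n$ and $d$?  Can the factor
$D^2$ in Corollary~\ref{degree} be replaced by $D$?
\end{question}

\begin{question}
Does Theorem~\ref{main} hold in positive characteristic?  The main step
would be to find an algebraic substitute for the three applications of
Theorem~\ref{apAthm}.
\end{question}

\appendix

\section{A theorem about interpolation}
\label{apA}

The following is a polynomial version of the semi-local interpolation
theorem of Berenstein and Taylor \cite{BT}.  We include the proof
because we need the dependence on the degrees.

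\begin{theorem}
\label{apAthm}
Let $P$ be a finite tuple of polynomials on $\CC^n$ of degree at most
$b$, where $b\ge1$.  Let $s\ge0$, and let $\Theta$ be a smooth function
such that
\[
|\Theta|\lesssim\br\zeta^s,\qquad
|\dbar\Theta|\lesssim\br\zeta^s|P|^{n+2}.
\]
Then there is a polynomial $Q$ of degree at most $s+(n+2)b+n+3$ with
\[
|Q-\Theta|\lesssim\br\zeta^{s+nb+n+3}|P|^2.
\]
\end{theorem}

\begin{proof}
If $P$ is identically zero, take $Q=\Theta$.  Otherwise, the function
\[
\varphi=2(n+2)\log|P|+2(s+n+1)\log\br\zeta
\]
is plurisubharmonic, and $\int|\dbar\Theta|^2\exp(-\varphi)<\infty$.
For any plurisubharmonic weight $\varphi$ on $\CC^n$ and any
$\dbar$-closed $(0,1)$-form $\omega$ with
$\int|\omega|^2\exp(-\varphi)<\infty$, H\"ormander's theorem
\cite[Theorem~4.4.2]{H1} gives a solution of $\dbar v=\omega$ with
$\int|v|^2\exp(-\varphi)\br\zeta^{-4}<\infty$.  We apply it to
$\omega=\dbar\Theta$.  Then $Q=\Theta-v$ is entire, $v$ is smooth, and
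\begin{equation}
\label{L2}
\int|v|^2\,|P|^{-2(n+2)}\br\zeta^{-2(s+n+3)}<\infty.
\end{equation}

Fix $\zeta$ with $P(\zeta)\ne0$, and let $B$ be the ball with center
$\zeta$ and radius $\varrho=\kappa|P(\zeta)|\br\zeta^{-b}$.  Both $P$
and its first derivatives are $\lesssim\br\zeta^b$ in norm.  So for a
small constant $\kappa$, independent of $\zeta$, we have $\varrho\le1$
and $|P|\le2|P(\zeta)|$ on $B$.  The Bochner--Martinelli formula,
applied to the product of $v$ and a cutoff function for $B$, gives the
standard estimate
\[
|v(\zeta)|\lesssim\varrho^{-n}\|v\|_{L^2(B)}+\varrho\sup_B|\dbar v|
\]
(see \cite[Section~15.1]{H2}).  By \eqref{L2},
\[
\|v\|_{L^2(B)}\lesssim|P(\zeta)|^{n+2}\br\zeta^{s+n+3},
\]
while $\sup_B|\dbar v|\lesssim\br\zeta^{s+nb}|P(\zeta)|^2$ by
hypothesis.  It follows that
\[
|v(\zeta)|\lesssim\br\zeta^{s+nb+n+3}|P(\zeta)|^2.
\]
By continuity, this holds on all of $\CC^n$.  Liouville's theorem now
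shows that $Q$ is a polynomial satisfying the stated degree bound.
\end{proof}

\begin{thebibliography}{BGMW}

\bibitem[Ba]{Ba} S.~Bara\'nczuk.
\newblock {\em Reducing the number of equations defining a subset of
the $n$-space over a finite field.\/}
\newblock Ann.\ Fac.\ Sci.\ Toulouse Math.\ {\bf 33} (2024), 177--182.

\bibitem[BGMW]{BGMW} E.~Bierstone, D.~Grigoriev, P.~D.~Milman and
J.~W{\l}odarczyk.
\newblock {\em Effective resolution of singularities.\/}
\newblock Preprint, 2025, arXiv:2511.07639.

\bibitem[BS]{BS} J.~Brian\c con and H.~Skoda.
\newblock {\em Sur la cl\^oture int\'egrale d'un id\'eal de germes de
fonctions holomorphes en un point de $\CC^n$.\/}
\newblock C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A {\bf 278} (1974),
949--951.

\bibitem[BT]{BT} C.~A.~Berenstein and B.~A.~Taylor.
\newblock {\em Interpolation problems in $\CC^n$ with applications to
harmonic analysis.\/}
\newblock J.\ Analyse Math.\ {\bf 38} (1980), 188--254.

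\bibitem[EE]{EE} D.~Eisenbud and E.~G.~Evans, Jr.
\newblock {\em Every algebraic set in $n$-space is the intersection of
$n$ hypersurfaces.\/}
\newblock Invent.\ Math.\ {\bf 19} (1973), 107--112.

\bibitem[GS]{GS} P.~Gille and T.~Szamuely.
\newblock {\sl Central Simple Algebras and Galois Cohomology.\/}
\newblock Cambridge Univ.\ Press, Cambridge, 2006.

\bibitem[He]{He} J.~Heintz.
\newblock {\em Definability and fast quantifier elimination in
algebraically closed fields.\/}
\newblock Theoret.\ Comput.\ Sci.\ {\bf 24} (1983), 239--277.

\bibitem[H1]{H1} L.~H\"ormander.
\newblock {\sl An Introduction to Complex Analysis in Several
Variables.\/}
\newblock Third edition, North-Holland, Amsterdam, 1990.

\bibitem[H2]{H2} L.~H\"ormander.
\newblock {\sl The Analysis of Linear Partial Differential Operators
II.\/}
\newblock Springer-Verlag, Berlin, 1983.

\bibitem[Kn]{Kn} M.~Kneser.
\newblock {\em \"Uber die Darstellung algebraischer Raumkurven als
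Durchschnitte von Fl\"achen.\/}
\newblock Arch.\ Math.\ {\bf 11} (1960), 157--158.

\bibitem[Ko]{Ko} J.~Koll\'ar.
\newblock {\em Sharp effective Nullstellensatz.\/}
\newblock J.\ Amer.\ Math.\ Soc.\ {\bf 1} (1988), 963--975.

\bibitem[Kr]{Kr} L.~Kronecker.
\newblock {\em Grundz\"uge einer arithmetischen Theorie der
algebraischen Gr\"ossen.\/}
\newblock J.\ Reine Angew.\ Math.\ {\bf 92} (1882), 1--122.

\bibitem[L]{L} G.~Lyubeznik.
\newblock {\em The number of equations needed to define an algebraic
set.\/}
\newblock Bull.\ Amer.\ Math.\ Soc.\ {\bf 19} (1988), 273--276.

\bibitem[M]{M} D.~Mumford.
\newblock {\em Rational equivalence of $0$-cycles on surfaces.\/}
\newblock J.\ Math.\ Kyoto Univ.\ {\bf 9} (1969), 195--204.

\bibitem[S]{S} U.~Storch.
\newblock {\em Bemerkung zu einem Satz von M.~Kneser.\/}
\newblock Arch.\ Math.\ {\bf 23} (1972), 403--404.

\end{thebibliography}
\end{document}
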